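\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{monomial}}
\newtheorem*{thmB}{Theorems \ref{expanding} and \ref{main}}
\newtheorem*{thmC}{Theorem \ref{one relator}}
\newtheorem*{thmD}{Theorem \ref{CA}}
\newtheorem*{thmE}{Theorem \ref{determinism}}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title{Embedding Semigroups in Semigroups of Asynchronous Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which finitely generated semigroups can be represented faithfully by finite automata. We show that a Rees quotient of a free semigroup embeds in an automaton semigroup if and only if its word problem is context-sensitive. For general semigroups we find a second, algebraic, condition. We define the ``separation growth'' of a semigroup with zero, and show that it is bounded for semigroups of expanding automata and at most exponential for semigroups of asynchronous automata. This gives a residually finite one-relator inverse monoid with polynomial-time word problem that embeds in no asynchronous automaton semigroup. We also show that the monoid of cellular automata over a finitely generated group, on four or more letters, can be represented by asynchronous automata exactly when the group is virtually cyclic, and that the rational functions on words do not embed in the subsequential functions.
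\end{abstract}

\maketitle

\section{INTRODUCTION}

A finite automaton with output transforms words, and its states generate a semigroup of transformations. A basic problem is to determine which abstract semigroups can be represented in this way. For synchronous automata the problem was taken up by Cain in \cite{C}. Asynchronous automata, which may write a word of any length on reading a letter, are much more flexible. Grigorchuk, Nekrashevich, and Sushchanskii show in \cite{GNS} that their actions on infinite words represent Thompson's groups and the automorphism groups of full shifts over $\Z$. Belk and Bleak add the Brin--Thompson group $2V$ in \cite{BB}, and Belk, Bleak, and Matucci add all hyperbolic groups in \cite{BBM}. In \cite{M}, McCune introduces the intermediate class of expanding automata and shows that the three kinds of automata generate three different classes of semigroups.

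Negative results are scarce. Subsemigroups of expanding automaton semigroups are residually finite \cite{M}, and the word problem gives a second restriction. In Question 16 of \cite{BC}, Brough and Cain ask for a general technique, perhaps a pumping lemma, for proving that a finitely generated residually finite semigroup is not an automaton semigroup. The examples in \cite{C}, \cite{BC}, and \cite{DRW2} are built from the free semigroup of rank 1, and the proofs use the fact that every state must belong to the semigroup. They do not rule out embeddings: the free semigroup of rank 1 is generated by one state of the adding machine. For asynchronous automata residual finiteness is lost, and we know of no published obstruction to an embedding other than the complexity of the word problem. In this paper we show how far the word problem governs embeddability, and we give a general obstruction of a different kind.

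Section 2 contains the definitions. We work with \emph{transducer semigroups}, a class which includes the semigroups of asynchronous automata on finite words, those on infinite words, and the semigroups of subsequential partial functions. A transducer semigroup is \emph{complete} if its automaton has no undefined transitions.

In Section 3 we show that every finitely generated subsemigroup of a complete transducer semigroup has context-sensitive word problem (Proposition \ref{word problem}). For synchronous automata this is due to Steinberg and to D'Angeli, Rodaro, and W\"achter; see \cite{DRW1}. We then prove a converse for \emph{monomial} semigroups, the quotients of finitely generated free semigroups by ideals.

\begin{thmA}
A monomial semigroup embeds in an automaton semigroup if and only if it embeds in a complete transducer semigroup, and this happens if and only if its word problem is context-sensitive.
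\end{thmA}

Simulations of tilings and of space-bounded machines by automata appear in \cite{Gi} and \cite{DRW1}, where they give hardness results. Here the simulation must produce a prescribed semigroup, so the relations have to hold on every input, including inputs which imitate a computation already under way.

Theorem \ref{monomial} suggests that the word problem might be the only restriction on asynchronous automata. Section 4 shows that it is not. In a semigroup with zero, say that $e$ \emph{separates} $s$ from $s'$ if $es=s$ and $es'=0$. Let $\sep_S(n)$ be the largest size of a set of nonzero elements of $S$, any two of which are separated by an idempotent of word length at most $n$. This function can grow doubly exponentially.

\begin{thmB}
Let $S$ be a finitely generated semigroup with zero.
\begin{enumerate}
\item If $S$ embeds in an expanding automaton semigroup, then $\sep_S$ is bounded.
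\item If $S$ embeds in a complete transducer semigroup, then $\sep_S(n)\le C^n$ for some $C$ and all $n\geq1$.
\end{enumerate}
\end{thmB}

This is a tool of the kind requested by Brough and Cain. It can be applied to any subsemigroup that has a zero of its own, and it excludes embeddings as well as isomorphisms. Part (2) is the main result. It is sharp, and it has a version for partial automata. The idea is that the automaton must decide whether to write $0(p)$ or $p$ before it passes the first position where these words differ, and only exponentially many situations can occur at that position. One step is the classical bounded delay argument for transducers (compare Choffrut \cite{Ch}). Matte Bon uses the complexity of subshifts in a similar spirit in \cite{MB}, to obstruct embeddings between topological full groups.

Section 5 contains applications. The first shows that context-sensitivity is far from sufficient.

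\begin{thmC}
The inverse monoid with zero $\operatorname{Inv}\langle a,b,c\mid a^{-1}b=0\rangle$ is residually finite, and its word problem is solvable in polynomial time and linear space. It does not embed in any complete transducer semigroup.
\end{thmC}

The second shows that the embedding of one-dimensional cellular automata in \cite{GNS} is best possible for monoids. Salo proves non-embedding theorems between groups of cellular automata over different groups in \cite{S}. In our theorem the target is an arbitrary semigroup of transducers.

\begin{thmD}
Let $G$ be a finitely generated group and $A$ an alphabet with at least four letters. The monoid of cellular automata on $A^G$ embeds in the monoid of rational maps of the Cantor set if and only if $G$ is virtually cyclic.
\end{thmD}

It is classical that some rational functions are not subsequential. The third application shows that nondeterminism cannot be removed even if one is free to change the underlying action.

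\begin{thmE}
There is a finitely generated semigroup of length-preserving rational functions that is not isomorphic to any semigroup of subsequential functions.
\end{thmE}

We do not characterize all subsemigroups of transducer semigroups. In particular, our obstruction needs a zero, so it says nothing about groups. We do not know whether every finitely generated linear group, or the automorphism group of the full shift over $\Z^2$, can be represented by asynchronous automata.

\section{DEFINITIONS AND EXAMPLES}

Let $\Sigma^*$ and $\Sigma^\omega$ denote the sets of finite and of right-infinite words over a finite alphabet $\Sigma$. We write $p=p_0p_1p_2\cdots$, and $p[j]=p_0\cdots p_{j-1}$ is the prefix of length $j$. The \emph{suffix of $p$ at $j$} is $p_jp_{j+1}\cdots$. Functions act on the left.

A \emph{partial asynchronous automaton} is a quadruple $(Q,\Sigma,t,o)$, where $Q$ is a finite set of states and $t:Q\times\Sigma\to Q$ and $o:Q\times\Sigma\to\Sigma^*$ are partial functions with the same domain. It is \emph{complete} if these functions are total. A complete automaton is \emph{expanding} if its outputs are nonempty, and \emph{synchronous} if they are single letters. If the automaton can read $u\in\Sigma^*$ from the state $q$, then $q(u)$ denotes the word written and $q_u$ the state reached. The output on an infinite word is defined in the same way.

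As in \cite{M}, the states of a synchronous, expanding, or complete asynchronous automaton, acting on $\Sigma^*$, generate an \emph{automaton semigroup}, an \emph{expanding automaton semigroup}, or an \emph{asynchronous automaton semigroup}, respectively. As in \cite{GNS}, a map $\Sigma^\omega\to\Sigma^\omega$ is \emph{rational} if it is induced by a state of a complete automaton. The following definition covers both settings.

\begin{mydef}
A nonempty set $\X\subseteq\Sigma^\omega$ is \emph{tail-invariant} if $u\xi\in\X\Leftrightarrow\xi\in\X$ for all $u\in\Sigma^*$ and $\xi\in\Sigma^\omega$. Suppose that a partial asynchronous automaton satisfies $q(\xi)\in\X$ whenever $\xi\in\X$ can be read from $q$. The semigroup of partial maps of $\X$ generated by its states is called a \emph{transducer semigroup}. It is \emph{complete} if the automaton is complete.
\end{mydef}

Taking $\X=\Sigma^\omega$, we see that every finitely generated semigroup of rational maps embeds in a complete transducer semigroup.

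A partial function $f:\Sigma^*\to\Sigma^*$ is \emph{subsequential} if there are a partial asynchronous automaton, a state $q$, and a partial function $\rho:Q\to\Sigma^*$ with $f(u)=q(u)\rho(q_u)$. It is a \emph{rational function} if it is computed by a nondeterministic finite transducer.

\begin{lem}\label{models}
Every finitely generated semigroup of subsequential functions embeds in a transducer semigroup. Every asynchronous automaton semigroup embeds in a complete transducer semigroup.
\end{lem}

\begin{proof}
Add a letter $\#$, and let $\X$ be the set of infinite words in which $\#$ occurs infinitely often. Extend a subsequential function $f$ to $\X$ by
\[\hat f(u_1\#u_2\#\cdots)=f(u_1)\#f(u_2)\#\cdots,\]
which is defined when all $f(u_i)$ are. The map $f\mapsto\hat f$ is an injective homomorphism. To compute $\hat f$, use the automaton for $f$, and on reading $\#$ in a state $r$ write $\rho(r)\#$ and return to $q$. Every state then maps its domain into $\X$. Take the disjoint union of these automata over a generating set. In the second statement $\rho$ is always the empty word, and the automata are complete.
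\end{proof}

A word $g=x_m\cdots x_1$ in the states is itself a state of the $m$th \emph{power automaton}, in which the output of $x_i$ is the input of $x_{i+1}$. This automaton has $|Q|^m$ states. If the original outputs have length at most $L$, then its outputs have length at most $L^m$. Whenever we consider a finitely generated subsemigroup, we may therefore assume that its generators, and any other fixed element, are states. We regard a word in the generators as a state of a power automaton when applying it to a finite word.

\begin{mydef}
Let $S$ be a semigroup with zero and with a finite generating set $X$. An element $e$ \emph{separates} $s$ from $s'$ if $es=s$ and $es'=0$. A set of nonzero elements is \emph{separated} if, given two distinct members, some element of $S$ separates one of them from the other. It is \emph{$n$-separated} if the separating elements can be chosen to be idempotents which are products of at most $n$ generators. The \emph{separation growth} $\sep_S(n)$ is the largest size of an $n$-separated set.
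\end{mydef}

Changing $X$ changes $n$ by at most a constant factor. Our examples use the following construction.

\begin{ex}\label{tests}
Let $V$ be a nonempty finite set. Suppose that $e_{v,0}$ and $e_{v,1}$, for $v\in V$, are pairwise commuting idempotents of length at most $n$ with $e_{v,0}e_{v,1}=0$. For $\psi:V\to\{0,1\}$ put
\[e_\psi=\prod_{v\in V}e_{v,\psi(v)}.\]
If $\psi(v)\ne\psi'(v)$, then $e_{v,\psi(v)}$ separates $e_\psi$ from $e_{\psi'}$. So the nonzero $e_\psi$ are distinct and form an $n$-separated set.
\end{ex}

\section{Decision Properties and Embeddings}

The \emph{word problem} of a finitely generated semigroup is the set of pairs of words in the generators that represent the same element. The context-sensitive languages are those accepted in nondeterministic linear space. They are closed under complement by the theorem of Immerman and Szelepcs\'enyi \cite{I,Sz}.

\begin{prop}\label{word problem}
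A finitely generated subsemigroup of a complete transducer semigroup has context-sensitive word problem.
\end{prop}

\begin{proof}
Let $u$ and $v$ be words in the generators. Every finite word extends to a member of $\X$, and outputs on $\X$ are infinite. So $u$ and $v$ represent different elements if and only if, for some finite word $\alpha$, the outputs $u(\alpha)$ and $v(\alpha)$ have different letters in some position.

Regard $u$ and $v$ as two chains of automata which receive the same input. A \emph{configuration} records the state of each automaton, the part of its last output that it has not yet passed on, and the input letter, if any, waiting for each chain. It also records one register for each chain, which is initially empty. There are three kinds of moves. A new input letter may be offered to both chains when none is waiting. An automaton with nothing left to pass on may read the next letter waiting for it. Finally, a letter may leave the end of a chain, and may then be stored in the register of that chain if the register is empty. Give a move weight $1$ (respectively $-1$) if a letter leaves the first (respectively second) chain and its register remains empty. Other moves have weight $0$.

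Then $u\ne v$ if and only if a path of total weight $0$ leads from the initial configuration to one whose registers hold different letters. The number $N$ of configurations is at most exponential in $|u|+|v|$. On a shortest such path the running weight never exceeds $N^2$. Indeed, suppose it exceeds $N^2$ at some moment. For each level $1,\dots,N^2+1$ take the configurations at the last visit to that level up to that moment, and at the first visit from that moment on. Two levels give the same pair, and we can delete the ascent and the descent between them. In the same way the running weight is at least $-N^2$. So the path can be guessed in linear space, and we finish by taking complements.
\end{proof}

Let $A$ be a finite alphabet, and let $L\subsetneq A^+$ be closed under taking nonempty factors. The \emph{monomial semigroup} $S_L$ is $L\cup\{0\}$, where the product of two words is their concatenation if this lies in $L$, and is $0$ otherwise.

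A \emph{tile system} over $A$ consists of a finite set $T$, relations $H,V\subseteq T\times T$, four subsets of $T$ called the left, right, top, and bottom tiles, and a map $\pi:T\to A$. A \emph{tableau} for $w\in A^+$ is a nonempty rectangular array of tiles such that horizontally adjacent pairs lie in $H$, vertically adjacent pairs lie in $V$, each side consists of tiles of the corresponding kind, and $\pi$ maps the top row to $w$. We use the following theorem of Latteux and Simplot \cite{LS1,LS2}: every context-sensitive subset of $A^+$ is the set of words having a tableau in some tile system. (The rows record a computation of a linear bounded automaton.)

\begin{thm}\label{monomial}
The following are equivalent for a monomial semigroup $S_L$.
\begin{enumerate}
\item $S_L$ embeds in an automaton semigroup.
\item $S_L$ embeds in a complete transducer semigroup.
\item The word problem of $S_L$ is context-sensitive.
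\item $L$ is context-sensitive.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{models} and Proposition \ref{word problem} give $(1)\Rightarrow(2)\Rightarrow(3)$. A word lies in $L$ exactly when it differs in $S_L$ from a fixed word outside $L$, so $(3)\Rightarrow(4)$.

Assume (4). Since functions act on the left, we work with the set $K$ of reversals of words of $L$. It is context-sensitive and closed under factors. Fix a tile system for $K$, and let $\Sigma$ consist of $T$ and six new letters $\circ$, $\$$, $D$, $W$, $\#$, $\square$. We call $\square$ the \emph{blank}.

A \emph{row} is a word in $\circ^*T^+\$$. A \emph{table} is a letter $D$ or $W$ followed by one or more rows; it is \emph{dormant} in the first case and \emph{working} in the second. A \emph{block} is one or more tables followed by $\#$. The \emph{current} tables of a block are its working tables and its first dormant table. To \emph{update} a block, change its first $D$ to $W$, and replace the first tile in each row of each current table by $\circ$. This can be done by a synchronous automaton. Fix one which writes $\#$ only on reading $\#$.

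Let $b\in A$. A block \emph{passes $b$ as an inner block} if the following hold.
\begin{enumerate}
\item[(a)] It has a dormant table, and each row of its first dormant table has a left tile as its first tile.
\item[(b)] In each current table, consider the first tiles of the successive rows. Consecutive pairs lie in $V$, the first is a top tile with image $b$ under $\pi$, and the last is a bottom tile.
\item[(c)] Each row of each current table has at least two tiles, and the first two form a pair in $H$.
\end{enumerate}
It \emph{passes $b$ as a leading block} if (a) and (b) hold, and each row of each current table has exactly one tile, which is a right tile. A word that is not a block does not pass. Both conditions can be checked by a finite automaton by the time it reads $\#$.

We now let $b$ act on $\Sigma^*$. Given $\xi$, set aside its initial blanks and cut the remainder after each $\#$ into \emph{segments} $C_1,C_2,\dots$. The last segment may lack its $\#$. The initial blanks are kept, and $C_1$ is overwritten with blanks. Let $j\ge2$. If $C_1$ passes $b$ as a leading block and $C_2,\dots,C_{j-1}$ pass $b$ as inner blocks, then $C_j$ is rewritten by the updating automaton. Its final $\#$, if it has one, is kept when $C_j$ passes $b$ as an inner block and is replaced by a blank otherwise. All other segments are overwritten with blanks. This map is induced by a state of a finite synchronous automaton. It fixes every word of blanks.

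Let $b_1,\dots,b_n\in A$, let $\xi_0\in\Sigma^*$, and put $\xi_i=b_i(\xi_{i-1})$. We claim:
\begin{itemize}
\item[$(*)$] If $\xi_n$ has a non-blank letter, then $\xi_0$ has an $n$th segment, this segment is a block, and the tiles of its first dormant table form a tableau for $b_1\cdots b_n$.
\end{itemize}
Suppose that $\xi_i$ contains at least $j\ge1$ letters $\#$. Then the segments $2,\dots,j+1$ of $\xi_{i-1}$ pass $b_i$ as inner blocks, and their updates are the first $j$ segments of $\xi_i$. Now if $\xi_n$ has a non-blank letter, then the first segment of $\xi_{n-1}$ passes $b_n$ as a leading block. By descending induction, $\xi_i$ contains at least $n-i$ letters $\#$ for each $i<n$. So the $n$th segment of $\xi_0$ is a block which, as it is successively updated, passes $b_1,\dots,b_{n-1}$ as an inner block and $b_n$ as a leading block. Its first dormant table is current at all $n$ steps, and step $i$ checks and removes column $i$ of that table. The conditions checked are those defining a tableau. This proves $(*)$.

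By $(*)$, applying the letters of a word outside $K$ in order sends every input to the blank word of the same length. This map is a zero for the semigroup generated by $A$. So we have a homomorphism from $S_L$ onto that semigroup.

To see that it is injective, let $w=b_1\cdots b_n\in K$. For $1\le i\le j\le n$ write a tableau for the factor $b_i\cdots b_j$ as a dormant table $T_{ij}$. Put
\[C_j=T_{1j}T_{2j}\cdots T_{jj}\#,\qquad \xi_w=C_1C_2\cdots C_nD.\]
Apply $b_1,\dots,b_n$ in order to $\xi_w$. At step $i$ the blocks $C_1,\dots,C_{i-1}$ have been erased. For $j\ge i$, the current tables in what remains of $C_j$ come from $T_{1j},\dots,T_{ij}$. Each has $j-i+1$ columns left, and the first of these is labeled $b_i$. So all the blocks pass, and the last letter of the word never becomes blank. Thus $w$ does not act as zero. If $w'\ne w$ and $|w'|\ge|w|$, then $(*)$ shows that $w'$ sends $\xi_w$ to a word of blanks. Hence distinct words of $K$ act differently.
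\end{proof}

For example, the square-free words over three letters give an infinite monomial semigroup in which $x^2=0$ for all $x$, and this semigroup embeds in an automaton semigroup.

\section{Algebraic Properties}

Throughout this section $S$ is a semigroup with zero, generated by a finite set $X$ of states. We write $\theta$ for the map which represents the zero, and we assume that it is also a state. Since $x\theta=\theta$, every word in the image of $\theta$ is fixed by every element of $S$.

\subsection{Expanding Automata}

The first bound is elementary, and it shows the idea of the second.

\begin{thm}\label{expanding}
Let $S$ be a finitely generated semigroup with zero that embeds in an expanding automaton semigroup. Then the separated subsets of $S$ have bounded size. In particular, $\sep_S$ is bounded, and $S$ has no infinite set of nonzero idempotents with pairwise products equal to zero.
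\end{thm}

\begin{proof}
For each nonzero $s\in S$ choose a word $\xi$ with $s(\xi)\ne\theta(\xi)$. Put $p=s(\xi)$ and $z=\theta(p)=\theta(\xi)$. Each generator fixes $z$ and writes at least one letter for each letter it reads. So it fixes every prefix of $z$, and hence so does $\theta$. Therefore $p$ is not a prefix of $z$. Since $|p|\le|z|$, the two words first differ at some position $k<|p|$. Attach to $s$ the data
\[\bigl((x_{z[k]})_{x\in X},\ z_k,\ p_k\bigr),\]
which take at most $|Q|^{|X|}|\Sigma|^2$ values.

Suppose that $s'$, with associated $p',z',k'$, has the same data, and that $es=s$. Write $e=x_m\cdots x_1$ with $x_i\in X$. Since the generators fix $z[k]$ and $z'[k']$, the word $e$ reaches the same state on reading either of them. As $e(p)=p$, the output of this state on the letter $p_k$ begins with $p_k$. So $e(p')$ has the letter $p_k\ne z'_{k'}$ in position $k'$. Hence $e(p')\ne z'$, and $es'\ne0$. Thus the members of a separated set have distinct data.
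\end{proof}

\subsection{Asynchronous Automata}

Now let $S$ lie in a transducer semigroup acting on $\X$. Let $L\ge2$ bound the lengths of the outputs of the automaton. Constants called $C$ depend only on the automaton and $X$, and may change from one occurrence to the next. Put
\[P=\{p\in\dom\theta : \theta(p)\ne p\}.\]
Our goal is the following proposition.

\begin{prop}\label{classes}
For each $n\ge1$, the set $P$ can be partitioned into at most $C^n$ classes with the following property. If $p$ and $p'$ lie in the same class, $e\in S$ is an idempotent of length at most $n$, and $e(p)=p$, then $e(p')$ is undefined or different from $\theta(p')$.
\end{prop}

Two difficulties arise which were absent from Theorem \ref{expanding}. A generator which fixes a word may write it faster or slower than it reads it, and a product of generators may read far ahead before writing anything. We treat these in turn.

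For $p\in P$ put $z=\theta(p)$, and let $k$ be the length of the longest common prefix of $p$ and $z$. Every word $g$ in $X$ fixes $z$. So there is a nondecreasing unbounded function $\varphi_g$ with
\[g(z[j])=z[\varphi_g(j)]\qquad(j\ge0).\]
The objects attached to a second point $p'$ are written $z'$, $k'$, and $\varphi'_g$.

\begin{lem}\label{delay}
There are an integer $K\geq1$ and a finite set $F$ of eventually periodic words with the following property. For each $p\in P$ there is $h\in\{0,1,2,\dots,\infty\}$ such that
\begin{enumerate}
\item $|\varphi_x(j)-j|\le K$ for all $x\in X$ and all integers $0\le j\le h$;
\item if $h<\infty$, then the suffix of $z$ at $h$ belongs to $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a state \emph{constant} if it takes exactly one value on $\X$, and \emph{branching} if it takes at least two. Every state met while reading a word of $\X$ from a constant state is constant. Since the output is infinite, some such state $r$ occurs twice with a nonempty output $v$ in between, and then the value of $r$ is $vvv\cdots$. So the set $F$ of values of constant states consists of eventually periodic words.

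For each branching state $q$ fix two distinct values $\alpha_q,\beta_q$. Let $\ell(\cdot,\cdot)$ denote the length of the longest common prefix. Let $K_0$ bound the finitely many numbers $\ell(\alpha_q,\beta_q)$ and $\ell(r(\alpha_q),r(\beta_q))$, where $r$ runs over the states for which these two images are defined and distinct.

Suppose that $q=\theta_{p[i]}$ is branching, and put $j=|\theta(p[i])|$ and $r=x_{z[j]}$. By tail-invariance, $z[j]\alpha_q$ and $z[j]\beta_q$ lie in the image of $\theta$. They are fixed by $x$, so
\[z[\varphi_x(j)]\,r(\alpha_q)=z[j]\,\alpha_q,\qquad z[\varphi_x(j)]\,r(\beta_q)=z[j]\,\beta_q.\]
Comparing longest common prefixes gives $|\varphi_x(j)-j|\le K_0$.

If all the states $\theta_{p[i]}$ are branching, put $h=\infty$. Otherwise let $i$ be least such that $\theta_{p[i]}$ is constant, and put $h=|\theta(p[i])|$. Then (2) holds. Every $j$ with $0<j\le h$ satisfies $j_0\le j\le j_0+L$ for some $j_0$ covered by the preceding paragraph. Since $\varphi_x(j_0)\le\varphi_x(j)\le\varphi_x(j_0)+L^2$ and $\varphi_x(0)=0$, statement (1) holds with $K=K_0+L^2$.
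\end{proof}

\begin{lem}\label{types}
For each $n\ge1$, the set $P$ can be partitioned into at most $C^n$ \emph{types} so that the following hold whenever $p,p'$ have the same type and $g$ is a word in $X$ of length at most $n$.
\begin{enumerate}
\item The states $g_{z[k]}$ and $g_{z'[k']}$ are equal.
\item If $\varphi_g(k)\le k$, then the suffix of $z$ at $\varphi_g(k)$ and the suffix of $z'$ at $\varphi'_g(k')$ have the same first $k-\varphi_g(k)+1$ letters.
\end{enumerate}
\end{lem}

\begin{proof}
For $g=x_m\cdots x_1$ put $k_0=k$ and $k_i=\varphi_{x_i}(k_{i-1})$. Then $\varphi_g(k)=k_m$, and the state $g_{z[k]}$ is the tuple of states $(x_i)_{z[k_{i-1}]}$. For $j\le h$ define the \emph{label} of the position $j$ to be
\[\bigl(z_j,\ (x_{z[j]})_{x\in X},\ (\varphi_x(j)-j)_{x\in X}\bigr).\]
By Lemma \ref{delay}, there is a bounded number of labels. Negative positions receive a dummy label. We partition the points with $k+Kn\le h$ and those with $k+Kn>h$ separately.

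Suppose first that $k+Kn\le h$. By induction $|k_i-k|\le Ki$. Let the type of $p$ be the sequence of labels of the positions $k-Kn,\dots,k+Kn$. It determines the numbers $k_i-k$, the state $g_{z[k]}$, and the letters of $z$ from position $k_m$ to position $k$. This gives (1) and (2) with at most $C^n$ types.

Suppose now that $k+Kn>h$, so that $h$ is finite. Monotonicity gives $\varphi_x(j)\ge\min(j,h)-K$, and so $k_i>h-2Kn$ for all $i$. Record the labels of the positions $h-2Kn,\dots,h$ and the suffix of $z$ at $h$. There are at most $C^n$ possible records, and we fix one. At every position $h+t\geq0$ with $t\ge-2Kn$, the record determines the suffix of $z$, the states $x_{z[h+t]}$, and the numbers
\[\psi_x(t)=\varphi_x(h+t)-h,\]
as functions of $t$. It remains to divide the possible values of $k-h>-Kn$ into exponentially many classes.

Since $F$ and $Q$ are finite, there is an integer $M\ge K+2$, depending only on the automaton and $X$, such that the suffix of $z$ at $h+t$ and the states $x_{z[h+t]}$ are $M$-periodic functions of $t\ge M$. It follows that
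\[\psi_x(t+M)=\psi_x(t)+\lambda_x\qquad(t\ge M)\]
for some integer $\lambda_x$. We have $\lambda_x\ge1$ because $\varphi_x$ is unbounded. This has two consequences. First, if $t\ge2M^2$, then
\[\psi_x(t)\ge-K+\frac tM-2\ge\frac{t}{2M}.\]
Second, if $t,t'\ge M$ are congruent modulo $M^{i+1}$, then $\psi_x(t)$ and $\psi_x(t')$ are congruent modulo $M^i$.

Let $t,t'\ge(2M)^{n+2}$ be congruent modulo $M^{n+1}$. Their images under any composition of at most $n$ of the maps $\psi_x$ are then at least $M$, and are congruent modulo $M$. So the values $k-h=t$ and $k-h=t'$ give the same state $g_{z[k]}$ and the same entire suffix of $z$ at $\varphi_g(k)$. Let the type of $p$ consist of its record, together with $k-h$ if $k-h<(2M)^{n+2}$, and the residue of $k-h$ modulo $M^{n+1}$ otherwise. Then (1) and (2) hold, and there are at most $C^n$ types.
\end{proof}

The next lemma is where idempotence is used. It limits the information which an idempotent can have read from a fixed point without yet having written it.

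\begin{lem}\label{lag}
Let $e$ be a state inducing an idempotent partial map of $\X$, in an automaton with $N$ states and outputs of length at most $\Lambda$. Consider the pairs $(p,j)$ such that $e(p)=p$ and the number $l=|e(p[j])|$ is at most $j$. These pairs can be given at most $N^3|\Sigma|^2(\Lambda+1)$ \emph{tags} so that, if $(p,j)$ and $(p',j')$ have the same tag, then $p_lp_{l+1}\cdots p_j$ is a prefix of the suffix of $p'$ at $l'=|e(p'[j'])|$.
\end{lem}

\begin{proof}
Let $i$ be least such that $|e(p[i])|\ge j$, and write $e(p[i])=p[j]\gamma$. The word $\gamma$ is empty or is a suffix of the output of a single transition, so it has at most $N|\Sigma|(\Lambda+1)$ possible values. Put $q=e_{p[j]}$ and $r=e_{p[i]}$, and let the tag be $(q,r,\gamma,p_j)$.

Suppose that $(p',j')$ has the same tag, with corresponding index $i'$. Write $p'=p'[i']\xi$ and put $\zeta=\gamma\,r(\xi)$. Then $p'=e(p')=p'[j']\zeta$. So $\zeta$ begins with $p'_{j'}=p_j$. Applying $e$ to $p'[j']\zeta$ shows that $q(\zeta)$ is the suffix of $p'$ at $l'$.

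On the other hand, $p[j]\zeta=e(p[i]\xi)$ lies in the image of $e$, so it is fixed by $e$. Thus $p[l]\,q(\zeta)=p[j]\zeta$. This gives $q(\zeta)=p_l\cdots p_{j-1}\zeta$, which begins with $p_l\cdots p_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{classes}]
Let $E$ be the set of words in $X$ of length at most $n$ that represent idempotents. The points of $P$ fixed by no member of $E$ form one class, for which there is nothing to prove.

Let $p$ be any other point, and let $e\in E$ fix $p$. The word $e(p[k])=z[\varphi_e(k)]$ is a prefix of both $p$ and $z$, so $\varphi_e(k)\le k$. Let $d_e\ge1$ be least such that $|e(p[k+d_e])|>k$. Among the members of $E$ that fix $p$, choose $f$ with $d=d_f$ as large as possible. Put
\[j=k+d-1,\qquad l=|f(p[j])|.\]
By the minimality in the definition of $d_f$, we have $l\le k\le j$ and $k-l<L^n$. The class of $p$ is defined by four pieces of data: its type, the word $f$, the number $k-l$, and the tag of $(p,j)$ for $f$. We take the tag in a power automaton, with $N\le|Q|^n$ and $\Lambda\le L^n$. So there are at most $C^n$ classes.

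Let $p'$ lie in the class of $p$. By Lemma \ref{lag}, the word $p_l\cdots p_j$ is a prefix of the suffix of $p'$ at $l'=k'-(k-l)$. Deleting its first $k-l$ letters, we see that
\[y=p_k\cdots p_{k+d-1}\]
is a prefix of the suffix of $p'$ at $k'$. Thus $p$ begins with $z[k]y$ and $p'$ begins with $z'[k']y$.

Now let $e\in E$ fix $p$. By Lemma \ref{types}(1), $e$ reaches the same state on $z[k]$ and on $z'[k']$. Let $w$ be the output of this state on $y$. Since $d_e\le d$, the word $z[\varphi_e(k)]w$ is a prefix of $p$ of length greater than $k$. As $p_k\ne z_k$, the word $w$ disagrees with the suffix of $z$ at $\varphi_e(k)$ within its first $k-\varphi_e(k)+1$ letters. By Lemma \ref{types}(2), it also disagrees with the suffix of $z'$ at $\varphi'_e(k')$. If $e(p')$ is defined, then it begins with $z'[\varphi'_e(k')]w$, and so it is different from $z'$.
\end{proof}

For partial automata the zero might be represented by the empty map, and then $P$ is empty. Part (2) of the following theorem has a hypothesis which excludes this.

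\begin{thm}\label{main}
Let $S$ be a finitely generated semigroup with zero.
\begin{enumerate}
\item If $S$ embeds in a complete transducer semigroup, then there is $C$ such that $\sep_S(n)\le C^n$ for all $n\ge1$.
\item Let $S$ be a subsemigroup of a transducer semigroup which contains an idempotent $c$ with $cs=c$ for all $s\in S$. Then there is $C$ such that, for all $n\ge1$, every $n$-separated subset of $\{s\in S: sc\ne0c\}$ has at most $C^n$ elements.
\end{enumerate}
\end{thm}

\begin{proof}
In (1), let $c$ be the identity map of $\X$. In both cases $\dom(sc)=\dom(c)$ for all $s\in S$. In (1) this holds by completeness, and in (2) it follows from $c(sc)=c$.

Let $Z$ be an $n$-separated set of elements $s$ with $sc\ne\theta c$. For $s\in Z$ choose $\xi_s\in\dom(c)$ with $sc(\xi_s)\ne\theta c(\xi_s)$, and put $p_s=sc(\xi_s)$. Then $\theta(p_s)=\theta c(\xi_s)$ is defined and different from $p_s$, so $p_s\in P$. If an idempotent $e$ of length at most $n$ separates $s$ from $s'$, then $e(p_s)=p_s$ and $e(p_{s'})=\theta(p_{s'})$. So the points $p_s$ lie in different classes of Proposition \ref{classes}.
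\end{proof}

\section{Applications and further examples}

\subsection{Inverse Semigroups}

We recall Munn's description \cite{Mu} of the free inverse monoid on $a,b,c$. Its elements are the pairs $(T,g)$, where $T$ is a finite subtree of the Cayley graph of the free group that contains $1$ and $g$. The product is
\[(T,g)(T',g')=(T\cup gT',gg').\]
A word represents the tree it traces out, together with its endpoint. The ideal $I$ generated by $a^{-1}b$ consists of the pairs in which some vertex of $T$ has both an outgoing $a$-edge and an outgoing $b$-edge. The Rees quotient by $I$ is the inverse monoid with zero
\[R=\operatorname{Inv}\langle a,b,c\mid a^{-1}b=0\rangle.\]

\begin{thm}\label{one relator}
The monoid $R$ is residually finite, and its word problem is solvable in polynomial time and linear space. It does not embed in any complete transducer semigroup. In particular, it embeds in no asynchronous automaton semigroup and in no semigroup of rational maps of the Cantor set.
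\end{thm}

\begin{proof}
The zero and the pairs whose tree has more than $r$ edges form an ideal with finite complement. The quotients by these ideals separate the elements of $R$. The vertices of the tree of a word are the elements of the free group represented by its prefixes. So equality of two pairs, and membership in $I$, can be decided by comparing prefixes in the free group. This takes polynomial time and linear space.

Let $V$ be the set of products of $m\geq1$ factors, each equal to $c$ or to $a^{-1}c$. It consists of $2^m$ distinct reduced words, all ending in $c$. For $v\in V$ put
\[e_{v,0}=vaa^{-1}v^{-1},\qquad e_{v,1}=vbb^{-1}v^{-1}.\]
These are commuting idempotents of length at most $4m+2$, and $e_{v,0}e_{v,1}=0$. The vertices of the tree of $e_\psi$ are the prefixes of the words in $V$, the words $va$ with $\psi(v)=0$, and the words $vb$ with $\psi(v)=1$. The only vertices with an outgoing $b$-edge are the $v\in V$ with $\psi(v)=1$, and for these $va$ is not a vertex. So every $e_\psi$ is nonzero. Example \ref{tests} gives
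\[\sep_R(4m+2)\ge2^{2^m},\]
and Theorem \ref{main}(1) applies.
\end{proof}

Let $G$ be a group with a finite symmetric generating set, and let $B(n)$ be its ball of radius $n$. For a nonempty subshift $Y\subseteq A^G$, let $\mathcal T(Y)$ be the inverse semigroup of partial maps of $Y$ generated by the shifts, the identity maps of the sets $\{y: y(1)=a\}$ for $a\in A$, and the empty map. This is a version of Kellendonk's tiling semigroup \cite{K}. Let $p_Y(n)$ be the number of patterns on $B(n)$ that occur in $Y$.

\begin{cor}
If $\mathcal T(Y)$ embeds in a complete transducer semigroup, then $p_Y(n)\le C^n$ for some $C$ and all $n\geq1$. In particular, there is no such embedding when $G=\Z^d$ with $d\ge2$ and $Y$ has positive entropy. Moreover, $\mathcal T(Y)$ embeds in an expanding automaton semigroup if and only if $Y$ is finite.
\end{cor}

\begin{proof}
For $g\in B(n)$, the identity map of $\{y:y(g)=a\}$ is an idempotent of length at most $2n+1$. So the identity maps of the $p_Y(n)$ nonempty cylinder sets over $B(n)$ form a $(2n+1)$-separated set. Apply Theorems \ref{main}(1) and \ref{expanding}, noting that $p_Y$ is bounded only when $Y$ is finite. If $Y$ is finite then so is $\mathcal T(Y)$, and every finite semigroup is an automaton semigroup by Proposition 4.6 of \cite{C}.
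\end{proof}

\subsection{Cellular Automata}

Let $\End(A^G)$ denote the monoid of cellular automata on $A^G$, that is, of continuous maps commuting with left translations. We use Justin's theorem \cite{J} that a finitely generated group with $|B(n)|=O(n)$ is virtually cyclic.

\begin{thm}\label{CA}
Let $G$ be a finitely generated group, and let $4\le|A|<\infty$. The following are equivalent.
\begin{enumerate}
\item $G$ is virtually cyclic.
\item $\End(A^G)$ embeds in the monoid of rational maps of $\Sigma^\omega$ for some $\Sigma$.
\item Every finitely generated subsemigroup of $\End(A^G)$ embeds in a transducer semigroup.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is proved as for the automorphisms of the shift in \cite{GNS}. If $G$ is finite, let $\End(A^G)$ act on the first letter of words over $A^G$. Otherwise $G$ has a subgroup $\Z$ of finite index $r$, and $\End(A^G)$ embeds in $\End((A^r)^\Z)$. Identify a sequence $(y_i)_{i\in\Z}$ with the one-sided sequence of pairs $(y_i,y_{-1-i})_{i\ge0}$. Each letter of the image under a cellular automaton then depends on the letters within a bounded distance of it. So the map is computed by a finite automaton which writes with bounded delay. The implication $(2)\Rightarrow(3)$ is immediate.

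Assume (3). Identify four letters of $A$ with the pairs consisting of a \emph{bit} in $\{0,1\}$ and the presence or absence of a \emph{head}. Call a cell \emph{open} if it carries one of these four letters. We define cellular automata which change only the heads.
\begin{itemize}
\item For a generator $x$ of $G$, the map $m_x$ moves each head from its cell $g$ to $gx$ if that cell is open, and deletes the head otherwise.
\item For $b\in\{0,1\}$, the map $t_b$ deletes the heads in cells whose bit is not $b$.
\item The map $c$ puts a head in every open cell.
\end{itemize}
Let $S$ be generated by the $m_x$ and the $t_b$. Its zero is $t_0t_1$, which deletes all heads. The map $c$ is idempotent, and $cs=c$ for all $s\in S$.

For each $g\in B(n)$ choose an expression $g=x_1\cdots x_r$ with $r\le n$, and put
\[e_{g,b}=m_{x_1^{-1}}\cdots m_{x_r^{-1}}\,t_b\,m_{x_r}\cdots m_{x_1}.\]
This map keeps a head at $h$ if the cells $h,hx_1,\dots,hg$ are all open and the bit at $hg$ is $b$. It deletes all other heads. So the $e_{g,b}$ are commuting idempotents of length at most $2n+1$, with $e_{g,0}e_{g,1}=0$.

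Given $\psi:B(n)\to\{0,1\}$, take a configuration in which all cells are open and the bits extend $\psi$. Its image under $e_\psi c$ has a head at $1$, so $e_\psi c\ne0c$. By Example \ref{tests} and Theorem \ref{main}(2), applied to an embedding of the semigroup generated by $S$ and $c$, we have
\[2^{|B(n)|}\le C^{2n+1}\]
for all $n$. Thus $G$ has at most linear growth, and (1) follows.
\end{proof}

For $G=\Z$, the semigroup $S$ in this proof consists of rational maps and has $\sep_S(2n+1)\ge2^{2n+1}$. So the exponential bound in Theorem \ref{main} cannot be improved. This semigroup is also residually finite, since it acts faithfully on the periodic configurations. By Theorem \ref{expanding}, it nevertheless embeds in no expanding automaton semigroup.

\subsection{Rational Functions}

\begin{thm}\label{determinism}
There is a semigroup generated by seven length-preserving rational functions that is not isomorphic to a semigroup of subsequential functions over any finite alphabet.
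\end{thm}

\begin{proof}
A \emph{page} is a nonempty sequence of lines, each consisting of a nonempty binary word followed by the letter $\$$. The lines may have different lengths, and letters may be underlined. A page is \emph{unmarked} if nothing is underlined. It is \emph{marked} if exactly one bit in each line and exactly one letter $\$$ are underlined. The marked and unmarked pages form a regular language, which is the domain of all the following functions.

Six of the functions fix every unmarked page. On a marked page, $r$ and $l$ move the underline in every line one bit to the right and to the left, respectively. The functions $d$ and $u$ move the underline on $\$$ to the next and to the previous line, respectively. If a required move is impossible, the function erases all underlines instead. For $b\in\{0,1\}$, the function $t_b$ fixes a marked page if the underlined bit in the line with the underlined $\$$ is $b$, and erases all underlines otherwise. The seventh function $c$ replaces the underlining of any page by underlines on the first bit of each line and on the first $\$$.

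Each function is given by finitely many cases. Each case is a regular language on which the function moves, adds, or erases underlines in a way that a letter-to-letter nondeterministic transducer can guess and check. So all seven are length-preserving rational functions.

Let $S$ be generated by $r,l,d,u,t_0,t_1$. Its zero is $t_0t_1$. The function $c$ is idempotent, and $cs=c$ for all $s\in S$. For $0\le i,j\le n$ put
\[e_{(i,j),b}=l^iu^j\,t_b\,d^jr^i.\]
On each page this function either does nothing or erases all underlines. Hence these functions are commuting idempotents of length at most $4n+1$, and $e_{(i,j),0}e_{(i,j),1}=0$.

Given $\psi:\{0,\dots,n\}^2\to\{0,1\}$, take the square page whose line $j$ has the bit $\psi(i,j)$ in place $i$. Its image under $e_\psi c$ is marked, so $e_\psi c\ne0c$. If the semigroup generated by $S$ and $c$ were isomorphic to a semigroup of subsequential functions, then Lemma \ref{models}, Example \ref{tests}, and Theorem \ref{main}(2) would give $2^{(n+1)^2}\le C^{4n+1}$ for all $n$. This is impossible.
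\end{proof}

\end{document}
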